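\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}

\title[Failure of antilocality]{Failure of antilocality for fractional powers of higher order elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that fractional powers of smooth elliptic operators of order four need not be antilocal, even when the operator itself has the unique continuation property. The examples exist for every exponent, in every dimension and in every nonanalytic Gevrey class. We also give a counterexample to uniqueness in the corresponding fractional Calder\'on problem on the line. For operators of order $2k$, we prove that $k$ fractional powers of a function always determine its local heat flow, and that no choice of $k-1$ powers does.
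\end{abstract}

\subjclass[2020]{35R11, 35B60, 35R30, 34L25}
\keywords{Antilocality, unique continuation, fractional Calder\'on problem, higher order elliptic operator.}

\maketitle

\section{Introduction}

Let $M$ be a connected Riemannian manifold and let $P$ be a nonnegative selfadjoint realization in $L^2(M)$ of an elliptic differential operator of order $2k$ with smooth coefficients. For $s>0$, define $P^s$ by the spectral theorem. This operator is called \emph{antilocal} if, for every nonempty open set $O$ and every $u\in D(P^s)$,
\[
u=P^su=0\ \text{ in } O\quad\Longrightarrow\quad u=0 .
\]
There are two obvious obstructions. If $ks$ is an integer, $P^s$ may be a differential operator. Also, $P$ itself may fail unique continuation and have a null solution with compact support \cite{Pl}. We ask whether these are the only obstructions, and we show that they are not.

Denote by $G^\tau$ the Gevrey class of functions $a$ on $\R^n$ such that $\sup|\partial^\alpha a|\le C^{|\alpha|+1}\alpha!^\tau$ for some $C$ and all $\alpha$. Set $H^\infty=\bigcap_N H^N$.

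\begin{theorem}\label{thm1}
Let $n\ge1$, $k\ge2$, $\tau>1$, $\epsilon>0$ and $s_1,\dots,s_{k-1}>0$. There exist a nonnegative selfadjoint operator
\[
P=(-\Delta)^k+\sum_{|\alpha|\le 2k-2}a_\alpha\partial^\alpha,\qquad D(P)=H^{2k}(\R^n),
\]
with $a_\alpha\in G^\tau$ and $\sup|a_\alpha|\le\epsilon$, and a function $u\in H^\infty(\R^n)$ such that
\[
u=P^{s_1}u=\dots=P^{s_{k-1}}u=0\quad\text{in }\{x_1<0\},
\]
while there is no nonempty open set on which $e^{-tP}u$ vanishes for all $t>0$. If $k=2$, the coefficients can be taken real.
\end{theorem}

When $k=2$, the operators $P-\lambda$ have the unique continuation property by \cite{Pr}, and when $n=1$ they are ordinary differential operators. In these cases the failure is therefore due to the fractional power alone.

Antilocality of $(c-\Delta)^s$, $c\ge0$, goes back to \cite{Ri,RS,SG,Mu}. Two extensions to variable coefficients are known. For second order operators, smoothness is enough; see \cite{Ma} for the square root and \cite{GLX,GR} for other exponents. For operators of any order with analytic coefficients, Liess \cite{Li} proved antilocality when $ks\notin\mathbb Z$. To our knowledge, the remaining case, that of smooth coefficients and order at least four, had not been decided. Theorem \ref{thm1} shows that analyticity cannot be replaced by any other Gevrey regularity, even for small perturbations of $\Delta^2$.

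Our second result concerns the inverse problem. For the Laplace--Beltrami operator, one fractional power observed in an open set determines the heat kernel there, and hence the manifold. This was proved for closed manifolds in \cite{Fe,FGKU} and for complete manifolds in \cite{CO}. At order four, the heat kernel is no longer determined.

\begin{theorem}\label{thm2}
Let $s>0$ and $O=(-\infty,0)$. There exist two nonnegative selfadjoint operators $P_j=\partial^4+\partial p_j\partial+q_j$, $j=1,2$, on $L^2(\R)$, with real coefficients in $G^3$ which agree in $O$, such that
\[
P_1^sf=P_2^sf\quad\text{in }O,\qquad f\in C_0^\infty(O),
\]
but $(e^{-tP_1}f)_{|O}\ne (e^{-tP_2}f)_{|O}$ for some $t>0$ and some $f\in C_0^\infty(O)$.
\end{theorem}

In particular, no unitary equivalence which is the identity on $L^2(O)$ takes $P_1$ to $P_2$. For $0<s<1$, the theorem with exponent $1-s$ gives two operators whose source-to-solution maps $f\mapsto (P_j^{-s}f)_{|O}$ agree on $P_jC_0^\infty(O)$.

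Both properties can be restored by using more powers. Let $M_1$ and $M_2$ be Riemannian manifolds, not necessarily complete, with a common open subset $O$ on which their metrics agree. Let $P_j$ be a nonnegative selfadjoint operator on $L^2(M_j)$, $j=1,2$. We assume the following.

\noindent $\mathbf{(E)}$ $C_0^\infty(O)\subset D(P_j)$, and on this space $P_1$ and $P_2$ act as the same elliptic differential operator $P$ of order $2k$ with smooth coefficients.

For $u\in L^2(M_j)$ and $s\ge0$, we regard $P_j^su$ as the distribution $\phi\mapsto(u,P_j^s\phi)$ in $O$.

\begin{theorem}\label{thm3}
Assume $\mathbf{(E)}$. Let $s_0=0$ and $s_1,\dots,s_k>0$ be pairwise distinct modulo $1$. If $u_j\in L^2(M_j)$ satisfy
\begin{equation}\label{data}
P_1^{s_\ell}u_1=P_2^{s_\ell}u_2\quad\text{in }O,\qquad 0\le \ell\le k,
\end{equation}
then $e^{-tP_1}u_1=e^{-tP_2}u_2$ in $O$ for all $t>0$.
\end{theorem}

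With $u_2=0$ this is a unique continuation statement. By Theorem \ref{thm1}, the number $k$ in it cannot be lowered, whatever the exponents. With $u_1=u_2\in C_0^\infty(O)$, it says that $k$ fractional powers determine the local heat kernel. For Laplace--Beltrami operators on closed manifolds and smooth $u_j$, it is the heat comparison principle of \cite{FKU2}.

Our examples are built by the dressing method of Zakharov and Shabat \cite{ZS}, applied to the Riemann--Hilbert problem of inverse scattering for higher order operators on the line \cite{Be,BDT}. We prove the version that we need. The new point is the choice of the scattering data: they are quotients of values of one holomorphic function on different rays. In the proof of Theorem \ref{thm3} we apply integer powers of $P$ to the data as in \cite{Fe,FGKU}, use an $L^2$ off-diagonal estimate in place of pointwise kernel bounds as in \cite{CO}, and conclude by an argument of Carlson type as in \cite{FKU1}.

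Antilocality is also the basis of the recovery of potentials from exterior data, which began with \cite{GSU}. Different kinds of counterexamples have appeared recently. L\'evy operators which are not antilocal are given in \cite{BS}. Cancellations among fractional powers of several distinct functions, for second order operators, are constructed in \cite{LL} by means of a resolvent form of the moment argument.

\section{Proof of the main results}

\subsection{Operators with prescribed scattering data: the dressing construction}\label{sub21}

Set $m=2k$, $D=-i\partial_x$ and
\[
\Sigma=\bigcup_{|j|<k}e^{i\pi j/m}\,\R ,
\]
each line being oriented by increasing real part. The reflection $\zeta^*=-\bar\zeta$ preserves $\Sigma$, and
\begin{equation}\label{refl}
\zeta^*=\zeta-2\Re\zeta,\qquad (\zeta^*)^m=\zeta^m,\qquad \zeta\in\Sigma .
\end{equation}
For $F$ holomorphic off $\Sigma$, we write $F_\pm(\zeta)=F(\zeta\pm i0)$. Let
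\[
\cC h(z)=\frac1{2\pi i}\int_\Sigma\frac{h(\zeta)}{\zeta-z}\,|d\zeta| ,\qquad \cC_\pm h=(\cC h)_\pm .
\]
The properties of $\cC$ that we use are recalled in Subsection \ref{subA1}.

Fix $0<\gamma<1$ and put $\kappa(z)=z^\gamma+z^{-\gamma}$. Let $r\in C^1(\Sigma\setminus\{0\})$ satisfy

\noindent $\mathbf{(a1)}$ $|r(\zeta)|+|r'(\zeta)|\le\delta\, e^{-5\kappa(|\zeta|)/\gamma}$,
\\
$\mathbf{(a2)}$ $r(-\zeta)=\overline{r(\zeta)}$.

\noindent Throughout, $\delta>0$ is sufficiently small, depending on $k$ and $\gamma$. With $e_x(\zeta)=e^{-2ix\Re\zeta}$, $x\in\R$, consider the equation
\begin{equation}\label{eqh}
h(x,\zeta)=r(\zeta)e_x(\zeta)\bigl(1+\cC_-h(x,\zeta^*)\bigr),\qquad\zeta\in\Sigma .
\end{equation}
Its right-hand side is a contraction of $L^2(\Sigma)$, uniformly in $x$. Let $h$ be its unique solution and set
\[
\psi(x,z)=e^{ixz}\bigl(1+\cC h(x,z)\bigr).
\]

\begin{lemma}\label{lem1}
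The function $\psi$ is continuous up to the boundary in each sector of $\mathbb C\setminus\Sigma$, and
\begin{gather}
|e^{-ixz}\psi(x,z)-1|\le C\,\frac{1+|x|}{1+|z|},\label{bound}\\
(\psi_+-\psi_-)(x,\zeta)\,d\zeta=r(\zeta)\psi_-(x,\zeta^*)\,|d\zeta|\quad\text{on }\Sigma.\label{jump}
\end{gather}
There is a unique operator $P=D^m+\sum_{l\le m-2}a_l(x)D^l$ such that $P\psi=z^m\psi$. Its coefficients belong to $G^{1/\gamma}$ and satisfy $\sup|a_l|\le C\delta$.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eqh} is also a contraction of $H_0^1(\Sigma)$ for the norm $\|h\|+(1+|x|)^{-1}\|h'\|$. Hence $h$ and $\zeta h$ are continuous in $x$ and $O(1+|x|)$ in $H^1_0(\Sigma)$. The first assertions follow from Subsection \ref{subA1} and the identity
\begin{equation}\label{mult}
z\,\cC h=\cC(\zeta h)-\frac1{2\pi i}\int_\Sigma h\,|d\zeta| .
\end{equation}

For functions of $x$ with values in a normed space, put
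\[
\|f\|_\gamma=\sum_{N\ge0}N!^{-1/\gamma}\sup_x\|\partial_x^Nf\|.
\]
This norm is submultiplicative, by the Leibniz rule. Since $(2|\zeta|)^NN!^{-1/\gamma}\le2^{-N}e^{4|\zeta|^\gamma/\gamma}$, we have $\|\zeta^lre_x\|_\gamma\le C_l\delta$, with values in $L^2(\Sigma)$ or in $L^\infty(\Sigma)$. So \eqref{eqh} is a contraction for this norm as well, and $\|\zeta^lh\|_\gamma\le C_l\delta$ with values in $L^2(\Sigma)$. The moments
\[
\mu_l(x)=-\frac1{2\pi i}\int_\Sigma\zeta^lh(x,\zeta)\,|d\zeta|
\]
therefore satisfy $\|\mu_l\|_\gamma\le C_l\delta$.

Let $\mathcal N$ be the space of functions $e^{ixz}(p+\cC\tilde h)$, where $p$ is a polynomial in $z$ with coefficients in $C^\infty(\R)$, $\tilde h\in C^\infty(\R,L^2(\Sigma))$, and
\[
\tilde h(x,\zeta)=r(\zeta)e_x(\zeta)\,(p+\cC_-\tilde h)(x,\zeta^*).
\]
An element of $\mathcal N$ is determined by its polynomial part $p$. By \eqref{refl} and \eqref{mult}, $\mathcal N$ is stable under $D$, which replaces $\tilde h$ by $(\zeta+D)\tilde h$, and under multiplication by $z^m$, which replaces $\tilde h$ by $\zeta^m\tilde h$. It is also stable under multiplication by smooth functions of $x$.

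The polynomial part of $D^l\psi$ is that of the formal series $(z+D)^l(1+\sum_j\mu_jz^{-j-1})$, so it is monic of degree $l$. The polynomial part of $z^m\psi-D^m\psi$ has degree at most $m-2$. Thus $z^m\psi-D^m\psi=\sum_{l\le m-2}a_lD^l\psi$ for unique functions $a_l$. These are polynomials without constant term in the $\mu_j$ and their derivatives, which gives the last assertion.
\end{proof}

For $f\in C_0^\infty(\R)$ and $a,b\in L^2(\R)$, define
\[
Uf(\xi)=\int_\R f(x)\overline{\psi_-(x,\xi)}\,dx,\qquad
[a,b]=\frac1{2\pi}\int_\R a(\xi)\bigl(\overline{b(\xi)}+r(\xi)\overline{b(-\xi)}\bigr)d\xi .
\]
By $\mathbf{(a1)}$ and $\mathbf{(a2)}$, $[\cdot,\cdot]$ is a scalar product equivalent to the usual one. Multiplication by an even real function is symmetric for it.

\begin{proposition}\label{prop1}
The operator $P$, with domain $H^m(\R)$, is selfadjoint and nonnegative. Let $F$ be continuous and polynomially bounded on $[0,\infty)$. Then
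\begin{equation}\label{pars}
(F(P)f,f)=[F(\xi^m)Uf,Uf],\qquad f\in C_0^\infty(\R).
\end{equation}
If $a$ is continuous and rapidly decreasing, then $u=\int_\R a(\xi)\psi_-(\cdot,\xi)d\xi$ belongs to $H^\infty(\R)$ and
\begin{equation}\label{calc}
F(P)u=\int_\R F(\xi^m)a(\xi)\psi_-(\cdot,\xi)\,d\xi .
\end{equation}
If in addition $a$ has unbounded support, there is no open interval on which $e^{-tP}u$ vanishes for all $t>0$.
\end{proposition}

\begin{proof}
Fix $x\neq y$ and let $\Theta(z)=\psi(x,z)\overline{\psi(y,\bar z)}$. From \eqref{jump} and $\mathbf{(a2)}$ we get
\[
(\Theta_+-\Theta_-)\,d\zeta=\bigl(J(\zeta)-J(\zeta^*)\bigr)|d\zeta|,\qquad
J(\zeta)=r(\zeta)\psi_-(x,\zeta^*)\overline{\psi_-(y,\bar\zeta)} .
\]
Hence the jump of $\Theta$ has integral zero over every bounded part of $\Sigma$ which is invariant under $\zeta\mapsto\zeta^*$.

Apply Cauchy's theorem to $\Theta(z)-e^{i(x-y)z}$ in the sectors of the upper half disc of radius $R$ if $x>y$, and in those of the lower half disc if $x<y$. The jumps contribute nothing, so
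\[
\int_{-R}^R\bigl(\Theta_+(\xi)-e^{i(x-y)\xi}\bigr)d\xi
\]
is equal to an integral over a half circle. By \eqref{bound}, it is bounded in $R$, locally uniformly in $(x,y)$, and it tends to $0$ as $R\to\infty$. On the real axis we have
\[
\Theta_+(\xi)=\bigl(\psi_-(x,\xi)+r(\xi)\psi_-(x,-\xi)\bigr)\overline{\psi_-(y,\xi)} .
\]
Moreover $UP^*f=\xi^mUf$, where $P^*$ is the formal adjoint, so $Uf$ is rapidly decreasing. Integrating against $f(y)\overline{g(x)}$, we obtain
\[
(f,g)=[Uf,Ug],\qquad f,g\in C_0^\infty(\R).
\]

It follows that $P^*=P\ge0$ on $C_0^\infty(\R)$. By the Kato--Rellich theorem, $P$ is selfadjoint on $H^m(\R)$, with core $C_0^\infty(\R)$. The bounded extension of $U$ then intertwines the resolvents of $P$ and of $\xi^m$. Thus $UF(P)=F(\xi^m)U$ and $F(P)U^*=U^*F(\xi^m)$ for bounded $F$, where $U^*$ is the adjoint for the usual scalar products. Since $u=U^*a$, we get \eqref{pars} and \eqref{calc}, first for bounded $F$ and then by truncation. In particular $u\in\bigcap_ND(P^N)=H^\infty(\R)$.

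Finally, suppose that $e^{-tP}u=0$ on an open interval $I$ for all $t>0$. By \eqref{calc} and the injectivity of the Laplace transform,
\[
a(\xi)\psi_-(x,\xi)+a(-\xi)\psi_-(x,-\xi)=0,\qquad x\in I,\ \xi>0 .
\]
By \eqref{bound}, the functions $\psi_-(\cdot,\pm\xi)$ are linearly independent on $I$ for large $\xi$. So $a$ has bounded support.
\end{proof}

\subsection{From exponentials to eigenfunctions: real operators of order four}

In this subsection $k=2$ and $O=(-\infty,0)$. Let
\[
S=\{z\ne0;\ -\pi/4\le\arg z\le0\}.
\]
Let $A$ be holomorphic near $S$ and let $\rho\in C^1((0,\infty))$. Suppose that they satisfy the bound in $\mathbf{(a1)}$ on $S$ and on $(0,\infty)$, respectively. Define
\[
r(\zeta)=e^{-i\pi/4}A(\zeta)\ \text{ if }\arg\zeta=-\pi/4,\qquad r(\xi)=\overline{\rho(\xi)}\ \text{ if }\xi>0,
\]
and extend $r$ to $\Sigma$ by $r(-\zeta)=r(\zeta^*)=\overline{r(\zeta)}$. We call the resulting $P$ the operator with data $(A,\rho)$.

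\begin{lemma}\label{lem2}
The operator with data $(A,\rho)$ has real coefficients. There is a real kernel $K\in L^2(O\times O)$ such that the function
\[
\Phi(x,z)=e^{ixz}+\int_{-\infty}^xK(x,y)e^{iyz}dy,\qquad x\in O,\ \Im z<0,
\]
is bounded in $z$, locally uniformly in $x$, extends continuously to $z\in\R\setminus\{0\}$, and satisfies
\begin{equation}\label{transm}
\psi_-(x,\xi)=\overline{\psi_-(x,-\xi)}=\Phi(x,\xi)+A(\xi)\Phi(x,-i\xi),\qquad \xi>0 .
\end{equation}
\end{lemma}

\begin{proof}
The function $\overline{h(x,\zeta^*)}$ also solves \eqref{eqh}. Hence $\psi(x,z^*)=\overline{\psi(x,z)}$, and $P$ is real by the uniqueness in Lemma \ref{lem1}.

Set $\Phi=\psi$ for $-3\pi/4<\arg z<-\pi/4$, and
\[
\Phi(x,z)=\psi(x,z)-A(z)\psi(x,-iz)
\]
in the interior of $S$. On the ray $\arg\zeta=-\pi/4$ we have $-i\zeta=\zeta^*$, so the two definitions match by \eqref{jump}. The rule $\Phi(x,z^*)=\overline{\Phi(x,z)}$ then extends $\Phi$ holomorphically to the lower half plane, and \eqref{transm} holds. For $x<0$ and $z\in S$ we have $|e^{xz-ixz}|\le1$. By \eqref{bound}, $e^{-ixz}\Phi(x,z)-1$ is therefore $O((1+|z|)^{-1})$ in the lower half plane. The Paley--Wiener theorem gives the integral representation, with $K(x,\cdot)$ real and square integrable.

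It remains to prove that $\|K(x,\cdot)\|\le C(1+|x|)^{-1}$ for $x<0$. By Plancherel's theorem and symmetry, we have to estimate in $L^2((0,\infty))$ the function
\[
e^{-ix\xi}\Phi(x,\xi)-1=\cC_-h(x,\xi)-A(\xi)e^{x\xi-ix\xi}\bigl(1+\cC h(x,-i\xi)\bigr).
\]
The last term obeys the required bound, because $|\cC h(x,-i\xi)|\le C\|h/\zeta\|_{L^1}\le C$ and $e^{x\xi}\le\min(1,|x\xi|^{-1})$. For the first term, \eqref{eqh} gives $\|\cC_-h\|\le2\|\cC_-(re_x)\|$ in $L^2(\Sigma)$, which is bounded in $x$.

Consider the part of $re_x$ carried by one line $\zeta=e^{i\theta}t$. There $e_x=e^{ibt}$, with $b=2|x|\cos\theta\geq |x|$. On this line, $\cC_-$ is a unimodular multiple of the projection on negative frequencies, which gives the bound $\|r'\|/b$. For $z$ on the other lines we have $|\zeta-z|\ge c(|\zeta|+|z|)$, and one integration by parts gives the pointwise bound $Cb^{-1}(1+|z|)^{-1}$. Hence $\|\cC_-(re_x)\|\le C/|x|$.
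\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{sub23}

Take $\gamma=1/\tau$ and choose $0<\eta\le\pi/2$ with $\gamma(\pi/2+\eta)<\pi/2$. For $\Lambda\ge1$, define on the Riemann surface of the logarithm
\[
\omega(z)=\exp\bigl(-\Lambda\kappa(e^{i(\pi/2-\eta)}z)\bigr).
\]
Then
\begin{equation}\label{mod}
|\omega(te^{i\theta})|=\exp\bigl(-\Lambda\kappa(t)\cos(\gamma(\theta+\pi/2-\eta))\bigr).
\end{equation}
We call a function \emph{negligible} on a set if it and its derivative are $O(e^{-b\Lambda\kappa(|z|)})$ there for some $b>0$, uniformly for large $\Lambda$. A negligible function satisfies the bound in $\mathbf{(a1)}$ with any prescribed $\delta$ once $\Lambda$ is large. For the expressions below, differentiation costs a factor $O(\Lambda\kappa(|z|)/|z|)$, which is absorbed by decreasing $b$.

We identify the closed lower half plane, minus the origin, with $-\pi\le\arg z\le0$. By \eqref{mod}, $\omega$ is negligible there. Put
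\[
Q(X)=(X-1)\prod_{\ell=1}^{k-1}(X-e^{2\pi is_\ell})=\sum_{j=0}^kc_jX^j .
\]

We first treat the case $n=1$. For data $r$ to be chosen, let
\[
I_\pm(s)=\int_0^\infty\xi^{ms}\omega(\pm\xi)\psi_-(\cdot,\pm\xi)\frac{d\xi}\xi,\qquad u=c_0I_+(0)+I_-(0).
\]
By Proposition \ref{prop1}, $u\in H^\infty(\R)$, its heat flow vanishes identically on no open interval, and $P^su=c_0I_+(s)+I_-(s)$. It is enough to choose $r$ so that
\begin{equation}\label{key}
P^su=Q(e^{2\pi is})\,I_+(s)\quad\text{in }(-\infty,0),\qquad s\ge0 .
\end{equation}

For $1\le j\le k-1$ let $\theta_j=\pi j/m$. On the ray $\arg\zeta=\theta_j-\pi$ we have $\arg\zeta^*=-\theta_j$, and we set
\[
r(\zeta)=-c_j\,\frac{\zeta}{|\zeta|}\,\frac{\omega(\zeta^*)}{\omega(\zeta)} .
\]
This is negligible by \eqref{mod}, since $|\pi/2-\theta_j-\eta|<\pi/2-\theta_j+\eta$. Define $r$ on the opposite rays by $\mathbf{(a2)}$, and set $r=0$ on the rest of $\Sigma$.

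Fix $x<0$ and write $\sigma=e^{2\pi is}$. The function $\psi(x,\cdot)$ is bounded in the lower half plane. We apply Cauchy's theorem to $z^{ms-1}\omega(z)\psi(x,z)$ in each sector of this half plane. By \eqref{jump},
\[
I_+(s)-\sigma^{-k}I_-(s)=-\sum_{j=1}^{k-1}c_j\int_{\arg\zeta=\theta_j-\pi}\zeta^{ms}\omega(\zeta^*)\psi(x,\zeta^*)\frac{|d\zeta|}{|\zeta|}.
\]
On the $j$-th ray, $\zeta^{ms}=\sigma^{j-k}(\zeta^*)^{ms}$. The point $\zeta^*$ runs over a ray in the fourth quadrant, where $\psi$ has no jump. Rotating that ray to the positive axis, we see that the $j$-th integral equals $\sigma^{j-k}I_+(s)$. Therefore
\[
I_-(s)=\sum_{j=1}^kc_j\sigma^j\,I_+(s),
\]
which is \eqref{key}.

For $k=2$, we now make another choice of $r$, which gives real coefficients. Let
\[
\omega_j(z)=c_j\,\omega(e^{-i\pi j/2}z),\qquad j=0,1,2 .
\]
Suppose that $F$ is bounded and holomorphic in the lower half plane, and continuous up to $\R\setminus\{0\}$. Rotation of the rays gives
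\begin{multline}\label{rot}
\int_0^\infty\xi^{4s}\bigl(\omega_0(\xi)F(\xi)+\omega_1(\xi)F(-i\xi)+\omega_2(\xi)F(-\xi)\bigr)\frac{d\xi}\xi\\
=Q(e^{2\pi is})\int_0^\infty\xi^{4s}\omega(\xi)F(\xi)\frac{d\xi}\xi .
\end{multline}
Write $f^\#(z)=\overline{f(\bar z)}$ and set
\[
A=\frac{\omega_1^\#\omega_2-\omega_1\omega_0^\#}{\omega_2\omega_2^\#-\omega_0\omega_0^\#}.
\]
At $z=te^{-i\theta}$, $0\le\theta\le\pi/4$, the cosine in \eqref{mod} is evaluated at $\gamma$ times
\[
\tfrac\pi2-\eta\mp\theta\ \text{ for }\omega_0,\omega_0^\#,\qquad
\eta\pm\theta\ \text{ for }\omega_1,\omega_1^\#,\qquad
\tfrac\pi2+\eta\pm\theta\ \text{ for }\omega_2,\omega_2^\#.
\]
The cosine is even and decreases on $[0,\pi]$. So $\omega_0/\omega_2^\#$, $\omega_0^\#/\omega_2$ and $\omega_1^\#/\omega_2^\#$ are negligible on $S$, and $\omega_1/\omega_2^\#$ is bounded on $S$. Hence $A$ is negligible on $S$.

Let $P$ be the operator with data $(A,0)$. On the positive axis we have $A\omega_0+\bar A\omega_2=\omega_1$. By \eqref{transm}, for $x<0$ the value $P^su(x)$ is the left-hand side of \eqref{rot} with $F=\Phi(x,\cdot)$. It vanishes for $s=0$ and for $s=s_1$. This proves the theorem for $n=1$.

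Let now $n\ge2$, and denote by $P_0$ and $u_0$ the operator and the function just constructed in the variable $x_1$. For small $b>0$, set
\[
\varphi(x')=\prod_{j=2}^n\frac1{\cosh(bx_j)},\qquad L=-\Delta_{x'}+\frac{\Delta_{x'}\varphi}{\varphi}.
\]
Then $L\ge0$, $L\varphi=0$, and the potential of $L$ is in $G^1$ and is $O(b^2)$ with each of its derivatives. The operator
\[
P=P_0+\sum_{j=1}^k\binom kjD_{x_1}^{2(k-j)}L^j=(D_{x_1}^2+L)^k+(P_0-D_{x_1}^{m})
\]
is nonnegative and has the required form. On the reducing subspace $L^2(\R)\otimes\varphi$ it acts as $P_0$. Thus $u=u_0\otimes\varphi$ has the stated properties. \qed

\subsection{Proof of Theorem \ref{thm2}}

We use the notation of Subsection \ref{sub23} with $k=2$, $s_1=s$, $\gamma=1/3$ and $\eta=\pi/2$. By \eqref{mod}, the functions $\omega_0$, $\omega_2$, $\omega_1/\omega_2$ and $\omega_0^\#/\omega_2$ are negligible on $|\arg z|\le\pi/4$. Define there
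\[
\rho=\frac{\omega_0+\omega_2^\#}{z},\qquad
v=\left(-\frac{(1-\rho\rho^\#)\,\omega_1}{\omega_2+\omega_0^\#}\right)^{1/2},\qquad
A_j=\frac{v^\#-(-1)^j\rho^\#v}{1-\rho\rho^\#}.
\]
For large $\Lambda$, the expression under the root is a constant times an exponential times a function close to $1$. So it has a holomorphic square root, and $\rho$, $v$, $A_1$, $A_2$ are negligible.

Let $P_j$ be the operator with data $(A_j,(-1)^j\rho)$. It is real and symmetric, so it has the form stated in the theorem. On the positive axis, our choices give
\begin{equation}\label{alg}
\overline{A_j}+(-1)^j\rho A_j=v,\qquad A_jv=\frac{|v|^2}{1-|\rho|^2}+(-1)^j\frac{\omega_1}\xi .
\end{equation}

Let $K_j$ and $\Phi_j$ be given by Lemma \ref{lem2}. For $f,w\in L^2(O)$, put
\[
V_jf(y)=f(y)+\int_y^0K_j(x,y)f(x)\,dx,\qquad \widehat w(z)=\int_Oe^{iyz}w(y)\,dy .
\]
Take a real $f\in C_0^\infty(O)$ and $w=V_jf$. Then $\widehat w(z)=\int f\,\Phi_j(\cdot,z)\,dx$ is bounded in the lower half plane. By \eqref{pars} and \eqref{transm},
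\[
(F(P_j)f,f)=\frac1\pi\int_0^\infty F(\xi^4)\bigl(|X|^2+(-1)^j\Re(\rho X^2)\bigr)d\xi,
\]
where $X=\widehat w(\xi)+A_j(\xi)\widehat w(-i\xi)$. We expand the integrand, using \eqref{alg} and the fact that $\widehat w(-i\xi)$ is real. This gives
\begin{equation}\label{form}
(F(P_j)f,f)=\frac1\pi\int_0^\infty F(\xi^4)\bigl(B_w(\xi)+(-1)^jE_w(\xi)\bigr)d\xi,\qquad w=V_jf,
\end{equation}
with
\begin{align*}
B_w(\xi)&=|\widehat w(\xi)|^2+2\widehat w(-i\xi)\,\Re\bigl(v\,\widehat w(\xi)\bigr)+\frac{|v|^2}{1-|\rho|^2}\,\widehat w(-i\xi)^2,\\
E_w(\xi)&=\xi^{-1}\Re\bigl(\omega_0\,\widehat w(\xi)^2+\omega_1\,\widehat w(-i\xi)^2+\omega_2\,\widehat w(-\xi)^2\bigr).
\end{align*}
By \eqref{rot} applied to $\widehat w^{\,2}$, the term $E_w$ contributes nothing when $F(\lambda)=\lambda^a$ and $Q(e^{2\pi ia})=0$. Hence
\begin{equation}\label{form2}
(P_j^af,f)=\frac1\pi\int_0^\infty\xi^{4a}B_{V_jf}(\xi)\,d\xi,\qquad a\in\{0,1,s\}.
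\end{equation}

We claim that $V_1=V_2$. We use the classical argument for the uniqueness of triangular factorizations; see \cite{GK}. The operator $V_j-I$ is a Hilbert--Schmidt Volterra operator, so it is quasinilpotent. Thus $V_j$ is invertible, and $W=V_1^{-1}V_2$ is again the identity plus a Hilbert--Schmidt Volterra operator. The quadratic form $\mathfrak b(w)=\pi^{-1}\int_0^\infty B_w\,d\xi$ is continuous on real $L^2(O)$. By \eqref{form2} with $a=0$, we have $\mathfrak b(V_jf)=\|f\|^2$ on this space, and so
\[
\|Wf\|^2=\mathfrak b(V_2f)=\|f\|^2 .
\]
Hence $W$ is unitary with spectrum $\{1\}$. This forces $W=I$ and proves the claim.

The right-hand side of \eqref{form2} is therefore independent of $j$. The operators $P_j^a$ are real, so polarization gives $P_1^af=P_2^af$ in $O$ for all $f\in C_0^\infty(O)$ and $a\in\{1,s\}$. The case $a=1$ shows that the coefficients agree in $O$.

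Suppose finally that the heat flows agree in $O$ for all $f\in C_0^\infty(O)$. For $F(\lambda)=e^{-t\lambda}$, both sides of \eqref{form} are continuous on real $L^2(O)$. Since $V_1=V_2$ is onto, we get
\[
\int_0^\infty e^{-t\xi^4}E_w(\xi)\,d\xi=0,\qquad t>0,
\]
for every real $w\in C_0^\infty(O)$. Thus $E_w=0$. For fixed $\xi>0$, the pair $(\widehat w(\xi),\widehat w(-i\xi))$ takes every value in $\mathbb C\times\R$, so $\omega_0+\overline{\omega_2}=0$ on $(0,\infty)$. This is impossible, because $|\omega_0|<|\omega_2|$ there. \qed

\subsection{Proof of Theorem \ref{thm3}}\label{sub25}

Let $E_j$ be the spectral measure of $P_j$. For $\phi\in C_0^\infty(O)$, consider the complex measure
\[
\nu_\phi=(E_1(\cdot)u_1,\phi)-(E_2(\cdot)u_2,\phi)
\]
on $[0,\infty)$. Since $\phi$ is in the domain of every power of $P_j$, all moments of $|\nu_\phi|$ are finite. So
\[
Z(z)=\int_{(0,\infty)} t^z\,d\nu_\phi(t)
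\]
is holomorphic for $\Re z>0$. Testing \eqref{data} with $P^N\phi$, we obtain
\begin{equation}\label{zeros}
Z(s_\ell+N)=0,\qquad 0\le\ell\le k,\quad N=1,2,\dots
\end{equation}

The function
\[
R(\lambda)=\bigl((P_1-\lambda)^{-1}u_1\bigr)_{|O}-\bigl((P_2-\lambda)^{-1}u_2\bigr)_{|O}
\]
solves $(P-\lambda)R(\lambda)=0$, because $u_1=u_2$ in $O$. Let
\[
G(\lambda)=(R(\lambda),\phi)=\int\frac{d\nu_\phi(t)}{t-\lambda}.
\]
Lemma \ref{lemA}, with $m=2k$, gives
\[
|G(\pm i\mu)|\le C\mu^{-1}e^{-c\mu^{1/m}},\qquad \mu>0 .
\]
For $0<\Re z<1$ and $t>0$ we have $\int_0^\infty 2t\mu^z(t^2+\mu^2)^{-1}d\mu=\pi t^z/\cos(\pi z/2)$. By Fubini's theorem and analytic continuation,
\[
Z(z)=\frac{\cos(\pi z/2)}\pi\int_0^\infty\mu^z\bigl(G(i\mu)+G(-i\mu)\bigr)d\mu,\qquad\Re z>0 .
\]
Writing $z=x+iy$, we deduce that
\[
|Z(z)|\le Cc^{-mx}\,\Gamma(mx)\,e^{\pi|y|/2}.
\]

Choose $a>1+\max_\ell s_\ell$, not congruent to any $s_\ell$ modulo $1$. By \eqref{zeros}, the function
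\[
H(z)=\frac{c^{mz}Z(z)}{\Gamma(mz)\prod_{\ell=0}^k\sin\pi(z-s_\ell)}
\]
is holomorphic for $x\ge a$. We have the classical inequality
\[
|\Gamma(mz)|\ge\Gamma(mx)(\cosh\pi my)^{-1/2}\ge\Gamma(mx)e^{-\pi k|y|},\qquad mx\ge1/2 .
\]
Outside small discs of fixed radius around its zeros, the product of sines has modulus at least $C^{-1}e^{\pi(k+1)|y|}$. Using the maximum principle in these discs, we get
\[
|H(z)|\le Ce^{-\pi|y|/2},\qquad x\ge a .
\]
A bounded holomorphic function in a half plane which decays exponentially on the boundary is zero. Thus $Z=0$.

Fourier uniqueness in the variable $\log t$ shows that $\nu_\phi=0$ on $(0,\infty)$. The total mass of $\nu_\phi$ is zero, since $u_1=u_2$ in $O$. Therefore $\nu_\phi=0$ for every $\phi$, and the theorem follows. \qed

\section{Additional comments}

\subsection{Fourth order operators with a spectral gap}

At order four, one power is enough under two further hypotheses. They hold, for instance, on closed manifolds when $P_j$ coincides with the square of the Laplace--Beltrami operator in $O$, whatever the elliptic operator $P_j$ is outside $O$.

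\begin{theorem}\label{thm4}
Assume $\mathbf{(E)}$ with $P=L^2$, where $L$ is a second order elliptic operator in $O$ with smooth coefficients, symmetric and nonnegative on $C_0^\infty(O)$. Assume that some nonempty open interval $I\subset(0,\infty)$ meets the spectrum of neither $P_1$ nor $P_2$. Let $s>0$ with $2s\notin\mathbb Z$, and let $u_j\in D(P_j^s)$. If $u_1=u_2$ and $P_1^su_1=P_2^su_2$ in $O$, then $e^{-tP_1}u_1=e^{-tP_2}u_2$ in $O$ for all $t>0$.
\end{theorem}

\begin{proof}
We keep the notation of Subsection \ref{sub25}. Let $R_0=R$, and define $R_1$ in the same way with $P_j^su_j$ in place of $u_j$. For $\ell=0,1$, the function $(L+w)R_\ell(w^2)$ is annihilated by $L-w$ in $O$. Let $g_\ell(w)$ be its scalar product with $\phi$. Then $g_\ell$ is holomorphic on the connected open set $(\mathbb C\setminus\R)\cup(-\sqrt I)$. The function
\[
Y(z)=g_1(z^2)-z^{4s}g_0(z^2)=\int\frac{t^s-z^{4s}}{t-z^4}\,\bigl(d\nu_{L\phi}(t)+z^2d\nu_\phi(t)\bigr)
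\]
extends holomorphically to $\Re z>0$, since the singularity of the integrand is removable there.

Let $\Re z\ge1$. If $|\arg z|\le\pi/4$, the quotient in the integrand is $O((t+|z|^4)^{s-1})$ by homogeneity, so $Y$ is polynomially bounded. If $|\arg z|\ge\pi/4$, then $\Re z^2\le0$ and $\mathrm{dist}(z^4,[0,\infty))\ge1$. Interior regularity and Lemma \ref{lemA} for $L$ then give $|g_\ell(z^2)|\le C|z|^4e^{-c|z|}$. So $Y$ is polynomially bounded in $\Re z\ge1$ and decays exponentially on the boundary. Hence $Y=0$.

This means that $g_1(w)=w^{2s}g_0(w)$ for $0<|\arg w|<\pi$. Approaching $-\sqrt I$ from both sides, we find $\sin(2\pi s)\,g_0=0$ on that interval. Thus $g_0=0$. Since $g_0(w)-g_0(-w)=2wG(w^2)$, we get $G=0$, and so $\nu_\phi=0$.
\end{proof}

\subsection{Limits of the results}

The examples in Theorems \ref{thm1} and \ref{thm2} live on noncompact manifolds. We do not know whether one power, with $ks\notin\mathbb Z$, is enough for every smooth elliptic operator on a closed manifold. Theorem \ref{thm2} is proved only in dimension one. For $k\ge3$, the selfadjoint operators in Theorem \ref{thm1} may have complex lower order coefficients.

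\appendix
\section{}

\subsection{The Cauchy transform}\label{subA1}

The operators $\cC_\pm$ are bounded on $L^2(\Sigma)$. Indeed, on each line they are unimodular multiples of the Riesz projections. Between distinct lines their kernel is $O((|\zeta|+|z|)^{-1})$, and Hilbert's inequality applies. The Plemelj formula reads
\[
(\cC_+h-\cC_-h)\,d\zeta=h\,|d\zeta| .
\]

Let $H_0^1(\Sigma)$ be the space of functions which are in $H^1$ on each line and vanish at $0$. For $h$ in this space, $(\cC h)'=\cC(h')$, where $h'=dh/d\zeta$. Thus $\cC_\pm h$ is in $H^1$ on each ray. On each line, $h$ has an integrable Fourier transform. Hence $\cC h$ is continuous up to the boundary in each sector, and $|\cC h|\le C\|h\|_{H^1}$.

\subsection{An off-diagonal estimate}

The following is a local resolvent form of the Davies--Gaffney estimate. It is obtained by the usual exponential conjugation; see \cite{Da} for this method at higher order.

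\begin{lemma}\label{lemA}
Let $P$ be an elliptic operator of order $m$ in $O$ with smooth coefficients, symmetric and nonnegative on $C_0^\infty(O)$. Let $O'\Subset O$ be open and let $K\subset O'$ be compact. There exist $C,c>0$ such that
\[
\|v\|_{L^2(K)}\le Ce^{-c|\lambda|^{1/m}}\|v\|_{L^2(O')}
\]
whenever $\Re\lambda\le0$, $v\in L^2(O')$ and $(P-\lambda)v=0$ in $O'$.
\end{lemma}

\begin{proof}
We may assume that $\mu=|\lambda|^{1/m}\ge1$. For $w\in C_0^\infty(O')$ we have $\|(P-\lambda)w\|^2\ge\|Pw\|^2+|\lambda|^2\|w\|^2$. Ellipticity and interpolation give
\[
\sum_{j=0}^m\mu^{m-j}\|w\|_{H^j}\le C\|(P-\lambda)w\| .
\]
Choose real $\varphi,\chi\in C_0^\infty(O')$ with $\varphi=1$ on $K$ and $\chi=1$ near $\mathrm{supp}\,\varphi$. For $0<c\le1$, replacing $P$ by $e^{c\mu\varphi}Pe^{-c\mu\varphi}$ changes the right-hand side by at most $Cc$ times the left-hand side. So the inequality persists for the conjugated operator if $c$ is small.

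The function $v$ is smooth, and we take $w=e^{c\mu\varphi}\chi v$. Since $\varphi=0$ on the support of $[P,\chi]v$, interior regularity yields
\[
\mu^me^{c\mu}\|v\|_{L^2(K)}\le C\|[P,\chi]v\|\le C\mu^m\|v\|_{L^2(O')}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} R. Beals, The inverse problem for ordinary differential operators on the line, Amer. J. Math. 107 (1985), 281--366.

\bibitem{BDT} R. Beals, P. Deift and C. Tomei, \emph{Direct and inverse scattering on the line}, Math. Surveys Monogr. 28, Amer. Math. Soc., 1988.

\bibitem{BS} D. Berger and R. L. Schilling, On the unique continuation principle for a class of translation invariant nonlocal operators, arXiv:2604.02357.

\bibitem{CO} M. Choulli and E. M. Ouhabaz, Fractional anisotropic Calder\'on problem on complete Riemannian manifolds, Commun. Contemp. Math. 26 (2024).

\bibitem{Da} E. B. Davies, Uniformly elliptic operators with measurable coefficients, J. Funct. Anal. 132 (1995), 141--169.

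\bibitem{Fe} A. Feizmohammadi, Fractional Calder\'on problem on a closed Riemannian manifold, Trans. Amer. Math. Soc. 377 (2024).

\bibitem{FGKU} A. Feizmohammadi, T. Ghosh, K. Krupchyk and G. Uhlmann, Fractional anisotropic Calder\'on problem on closed Riemannian manifolds, J. Differential Geom. (2025).

\bibitem{FKU1} A. Feizmohammadi, K. Krupchyk and G. Uhlmann, Calder\'on problem for fractional Schr\"odinger operators on closed Riemannian manifolds, arXiv:2407.16866.

\bibitem{FKU2} A. Feizmohammadi, K. Krupchyk and G. Uhlmann, Fractional Calder\'on problem with a potential, arXiv:2610.06766.

\bibitem{GR} M. \'A. Garc\'ia-Ferrero and A. R\"uland, Strong unique continuation for the higher order fractional Laplacian, Math. Eng. 1 (2019), 715--774.

\bibitem{GLX} T. Ghosh, Y.-H. Lin and J. Xiao, The Calder\'on problem for variable coefficients nonlocal elliptic operators, Comm. Partial Differential Equations 42 (2017), 1923--1961.

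\bibitem{GSU} T. Ghosh, M. Salo and G. Uhlmann, The Calder\'on problem for the fractional Schr\"odinger equation, Anal. PDE 13 (2020), 455--475.

\bibitem{GK} I. C. Gohberg and M. G. Krein, \emph{Theory and applications of Volterra operators in Hilbert space}, Amer. Math. Soc., 1970.

\bibitem{Li} O. Liess, Antilocality of complex powers of elliptic differential operators with analytic coefficients, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 9 (1982), 1--26.

\bibitem{LL} Y.-H. Lin and H. Liu, Sharp entanglement and decay thresholds for fractional elliptic operators, arXiv:2611.34585.

\bibitem{Ma} K. Masuda, Anti-locality of the one-half power of elliptic differential operators, Publ. Res. Inst. Math. Sci. 8 (1972), 207--210.

\bibitem{Mu} M. Murata, Anti-locality of certain functions of the Laplace operator, J. Math. Soc. Japan 25 (1973), 556--564.

\bibitem{Pl} A. Pli\'s, A smooth linear elliptic differential equation without any solution in a sphere, Comm. Pure Appl. Math. 14 (1961), 599--617.

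\bibitem{Pr} M. H. Protter, Unique continuation for elliptic equations, Trans. Amer. Math. Soc. 95 (1960), 81--91.

\bibitem{RS} H. Reeh and S. Schlieder, Bemerkungen zur Unit\"ar\"aquivalenz von Lorentzinvarianten Feldern, Nuovo Cimento 22 (1961), 1051--1068.

\bibitem{Ri} M. Riesz, Int\'egrales de Riemann--Liouville et potentiels, Acta Sci. Math. (Szeged) 9 (1938), 1--42.

\bibitem{SG} I. E. Segal and R. W. Goodman, Anti-locality of certain Lorentz-invariant operators, J. Math. Mech. 14 (1965), 629--638.

\bibitem{ZS} V. E. Zakharov and A. B. Shabat, Integration of nonlinear equations of mathematical physics by the method of inverse scattering. II, Funct. Anal. Appl. 13 (1979), 166--174.

\end{thebibliography}

\end{document}
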